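\documentclass{amsart}
\usepackage{amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\pp}{\mathbb{CP}^1}
\newcommand{\cpk}{\mathbb{CP}^2}
\newcommand{\cpkk}{\overline{\mathbb{CP}}{}^2}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title[Symplectic Tori That Are Not Braided]{Symplectic Tori in Rational Elliptic Surfaces\\ That Are Not Braided}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
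The known knotted symplectic tori in $E(1)\cong\cpk\#9\cpkk$ come from braids
in a tubular neighborhood of a smooth fiber $F$. We show that this construction
does not account for all symplectic tori. For every symplectic form and every
$m\geq 3$, the class $m[F]$ contains infinitely many symplectic tori, with
pairwise non-isomorphic knot groups, which no homeomorphism carries into such a
neighborhood. The obstruction is that the spheres in the complement span only
the sublattice $D_8$ of $E_8$. It also yields homologous symplectic tori that
are symplectomorphic but not topologically isotopic. The construction extends
to $E(n)$ and to other symplectic sums.
\end{abstract}

\maketitle


\section{Introduction}

Let $F$ be a smooth fiber of the rational elliptic surface
$E(1)\cong\cpk\#9\cpkk$. Fintushel and Stern \cite{fs} observed that a closed
$m$-strand braid $\beta\subset S^1\times D^2$ gives a symplectic torus
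$S^1\times\beta$ in the tubular neighborhood $\nu F=S^1\times S^1\times D^2$,
and that infinitely many of these \emph{braided} tori can be homologous without
being isotopic. This paper asks whether braids are the whole answer to the
isotopy problem for symplectic tori in $E(1)$. They are not.

We call a homologically essential torus in a closed $4$-manifold $M$
\emph{fiber-local} if it lies in a tubular neighborhood of some square-zero
torus with simply connected complement. Braided tori in $E(1)$ are fiber-local,
and so are their iterated cables. For a connected surface $T\subset M$, put
\[
\Sigma(T):=\operatorname{im}\big(\pi_2(M\setminus T)\to H_2(M)\big)
\;\subset\;[T]^{\perp}.
\]
For a fiber-local torus this inclusion is an equality
(Lemma~\ref{lem:local}). Recall that in $E(1)$ the lattice
$[F]^\perp/\zz[F]$ is the negative definite lattice $E_8$.

\begin{theorem}\label{theorem:main}
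Let\/ $\omega$ be any symplectic form on $E(1)$, and let\/ $[F]$ be the
Poincar\'e dual of\/ $c_1(\omega)$. For every $m\geq 3$, the class $m[F]$
contains $\omega$-symplectic tori $T_1,T_2,\dots$ with the following
properties.
\begin{enumerate}
\item The groups $\pi_1(E(1)\setminus T_i)$ are pairwise non-isomorphic.
\item $\Sigma(T_i)$ contains $[F]$, and $\Sigma(T_i)/\zz[F]$ is a sublattice of
index two and type $D_8$ in $E_8$.
\item No homeomorphism of $E(1)$ carries $T_i$ to a fiber-local torus. In
particular, $T_i$ is not equivalent to a braided torus.
\end{enumerate}
\end{theorem}

The position of $D_8$ inside $E_8$ is an isotopy invariant which
symplectomorphisms can change. It therefore separates isotopy from equivalence,
something that the diffeomorphism type of a branched cover or a fiber sum
cannot do.

\begin{corollary}\label{cor:main}
There is a symplectic form on $E(1)$ for which each torus $T_i$ above has the
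following two properties.
\begin{enumerate}
\item It has $135$ images under symplectomorphisms that are homologous and
pairwise not topologically isotopic.
\item There is a Lagrangian sphere $L$ with $[L]\cdot[T_i]=0$ such that every
continuous map $S^2\to E(1)$ representing $[L]$ meets $T_i$.
\end{enumerate}
\end{corollary}

Li and Wu \cite{lw} proved that a symplectic sphere of square at least $-1$ can
be isotoped to meet a Lagrangian sphere minimally. By part (2), their theorem
does not extend to tori.

The braid construction of \cite{fs} was developed by Etg\"u and Park
\cite{ep1,ep2} and, in other elliptic surfaces, in \cite{ep:k3,vidussi}. The
tori of \cite{ep2}, which prompted this paper, lie in a tubular neighborhood of
the multiple fiber of $E(1)_p\cong E(1)$, so they are fiber-local too. To our
knowledge the same is true of every symplectic torus constructed in $E(1)$ so
far. (The class considered in \cite{ep2} is dual to $c_1$. We are unable to
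reconcile the infinite family asserted there with the uniqueness theorem of Li
and Mak \cite{lm} for log Calabi--Yau pairs. Neither statement is used below.)

In $\cpk$ the picture is now complete: smooth and positively nodal symplectic
curves of every degree are isotopic to algebraic ones. See \cite{lls}, which
also describes Gu's proof of the smooth case, and the earlier work
\cite{sikorav,shevchishin,st}. Tori in the classes $[F]$ and $2[F]$ blow down
to smooth cubics and nodal sextics, which these results cover, so $m=3$ is the
first case in which one can expect a theorem like ours.

We do not classify the symplectic tori in $E(1)$, and that problem remains open.
Theorem~\ref{theorem:main} shows that it cannot be reduced to a classification
inside $\nu F$. Our tori still carry a local circle symmetry, and they are close
in spirit to the braiding along Lagrangian annuli of \cite{adk}. What is new is
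that they wind around a singular fiber whose monodromy reverses the circle.

Section~\ref{sec:quotient} presents $E(1)$ as a resolved quotient of
$T^2\times S^2$. Section~\ref{sec:family} associates a surface to each braid on
$2m$ strands and computes its group. In Section~\ref{sec:lifting} we find braids
that change the lifting invariant of Fried and Serre \cite{fried,serre}, and in
Section~\ref{sec:non-isotopy} we use them to prove Theorem~\ref{theorem:main}
and Corollary~\ref{cor:main}. The underlying invariant is the second homology of
the knot group, which was studied for surfaces in $S^4$ in
\cite{bms,litherland}. Section~\ref{sec:generalization} treats other symplectic
$4$-manifolds.

Tori are connected, and homology has integer coefficients. Symplectic forms on
$E(1)$ are assumed to induce its usual orientation.


\section{The Rational Elliptic Surface as a Quotient}
\label{sec:quotient}

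Let $A=\mathbb{R}^2/(2\pi\zz)^2$, with complex coordinate $\theta+is$, and let
$\pp=\cc\cup\{\infty\}$. The involution
\[
\iota(\theta,s,z)=(-\theta,-s,-z)
\]
of $A\times\pp$ has eight fixed points, given by $\theta,s\in\{0,\pi\}$ and
$z\in\{0,\infty\}$. Let $Y=(A\times\pp)/\iota$, and let $X\to Y$ be the minimal
resolution of its eight nodes.

The function $z^2$ defines an elliptic fibration $X\to\pp$. It has exactly two
singular fibers, over $0$ and $\infty$, and both are of type $I_0^*$. The proper
transforms of the images of $\{(0,0)\}\times\pp$ and $\{(0,\pi)\}\times\pp$ are
sections, which we denote by $S_0$ and $S_\pi$. Since its Euler number is $12$,
$X$ is a rational elliptic surface. We identify it with $E(1)$. Its canonical
class is $K=-[F]$.

Write $\Lambda=[F]^\perp\subset H_2(X)$, and let $\Lambda_0\subset\Lambda$ be
the span of the components of the two singular fibers. Then $[F]\in\Lambda_0$,
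and $\Lambda_0/\zz[F]=D_4\oplus D_4$ has index four in $\Lambda/\zz[F]=E_8$. The
quotient embeds in the discriminant group $(\zz/2)^4$ of $D_4\oplus D_4$, so
\begin{equation}\label{eq:lattice}
\Lambda/\Lambda_0\cong\zz/2\oplus\zz/2 .
\end{equation}

A product K\"ahler form on $A\times\pp$ that is invariant under $\iota$ descends
to $Y$. The usual gluing at the nodes turns it into a K\"ahler form $\omega_0$
on $X$, and changes it only in small neighborhoods of the nodes. We take these
neighborhoods inside the region where $s$ is within distance $1$ of $\{0,\pi\}$
and either $|z|<1/2$ or $|z|>4$.

We also need some general facts about a connected oriented surface $T$ in a
closed oriented $4$-manifold $M$. By the exact sequence of the pair
$(M,M\setminus T)$ and the Thom isomorphism, the map
$H_2(M\setminus T)\to H_2(M)$ has image $[T]^\perp$. Its kernel is generated by
the \emph{rim tori}, that is, the normal circle bundles over loops in $T$.
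Hopf's theorem identifies the cokernel of
$\pi_2(M\setminus T)\to H_2(M\setminus T)$ with the second homology of the
fundamental group. Hence there is a surjection
\begin{equation}\label{eq:hopf}
H_2\big(\pi_1(M\setminus T)\big)\longrightarrow [T]^\perp/\Sigma(T).
\end{equation}
Clearly $\phi_*\Sigma(T)=\Sigma(\phi(T))$ for every homeomorphism $\phi$ of $M$.

\begin{lemma}\label{lem:local}
If\/ $T$ is fiber-local, then $\Sigma(T)=[T]^\perp$.
\end{lemma}

\begin{proof}
Suppose that $T\subset\nu F'$, where $M\setminus F'$ is simply connected. Then
$[T]$ is a nonzero multiple of $[F']$, so $[T]^\perp=[F']^\perp$. Every class in
$[F']^\perp$ comes from $H_2(M\setminus\nu F')$. By the Hurewicz theorem it is
represented by a map of a sphere into $M\setminus\nu F'$, and such a sphere
misses $T$.
\end{proof}


\section{Family of Homologous Symplectic Tori in $E(1)$}
\label{sec:family}

Fix $m\geq 3$. Choose $m$ points in the real interval $(1,2)$, and let
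$Q\subset\cc$ consist of these points and their negatives. In the right
half-plane, choose a standard system of loops $a_1,\dots,a_m$, based at
$\infty$, around the positive points. Let $a_{m+i}$ be the image of $a_i$ under
$z\mapsto-z$. Then
\[
\pi_1(\pp\setminus Q,\infty)=\langle a_1,\dots,a_{2m}\mid a_1\cdots a_{2m}=1\rangle .
\]
A homomorphism from this group to a group $H$ is recorded by the tuple of its
values on the $a_i$. Transport along a braid in $\cc$ changes the tuple by the
Hurwitz action of the braid group $B_{2m}$. The generator $\sigma_i$ acts on the
entries in positions $i$ and $i+1$ by
\begin{equation}\label{eq:hurwitz}
\sigma_i(g,h)=(ghg^{-1},g),\qquad \sigma_i^{-1}(g,h)=(h,h^{-1}gh).
\end{equation}

Represent $b\in B_{2m}$ by a smooth path $(Q_s)_{0\leq s\leq\pi}$ of $2m$-point
subsets of the disk $\{|z|<3\}$, with $Q_s=Q$ for $s\leq 1$ and for
$s\geq\pi-1$. By general position we may assume that $0\notin Q_s$ for all $s$.
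Since $Q=-Q$, the rule $Q_{-s}=-Q_s$ extends the path smoothly to all
$s\in\mathbb{R}/2\pi\zz$.

\begin{definition}
Let $\widetilde T_b=\{(\theta,s,z)\in A\times\pp: z\in Q_s\}$. This is a smooth
$\iota$-invariant surface that misses the fixed points. Its image in $X$ is
denoted by $T_b$.
\end{definition}

The surface $T_b$ consists of $2m$ annuli, one for each strand. At $s=0$, and
again at $s=\pi$, the boundary circle in position $i$ is glued to the one in
position $m+i$. So whether $T_b$ is connected depends only on the permutation of
$b$. It is connected if, for example, this permutation is the cycle
$(1\,2\cdots m)$.

\begin{lemma}\label{lem:torus}
If\/ $T_b$ is connected, then it is an $\omega_0$-symplectic torus in the class
$m[F]$, and $\Lambda_0\subset\Sigma(T_b)$.
\end{lemma}

\begin{proof}
Along $\widetilde T_b$ the coordinate $z$ is locally a function of $s$ alone.
Hence the product form restricts to a positive multiple of $d\theta\wedge ds$.
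The surface misses the neighborhoods in which $\omega_0$ differs from this form,
so $T_b$ is symplectic. Being a union of annuli, it is a torus.

By construction $T_b$ is disjoint from both singular fibers, and the components
of these fibers are spheres. This gives $\Lambda_0\subset\Sigma(T_b)$.

Finally, $T_b$ lies in the neighborhood $N=\{|z|\leq 3\}$ of the fiber over $0$,
and $H_2(N)$ is generated by the components of that fiber. So $[T_b]$ lies in
the radical of the intersection form on $H_2(N)$, which is $\zz[F]$. The section
$S_0$ meets $T_b$ transversely and positively in $m$ points. Therefore
$[T_b]=m[F]$, already in $H_2(N)$.
\end{proof}

For an $m$-tuple $\bx$, we write $(\bx,\bx)$ for the $2m$-tuple obtained by
repeating it.

\begin{lemma}\label{lem:group}
The group $G_b:=\pi_1(X\setminus T_b)$ has the presentation
\begin{equation}\label{eq:group}
\big\langle x_1,\dots,x_m,y_1,\dots,y_m \ \big|\
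x_1\cdots x_m=y_1\cdots y_m=1,\ \ b\cdot(\bx,\bx)=(\by,\by)\big\rangle .
\end{equation}
The $x_i$ and the $y_i$ are standard systems of meridians in $S_0\setminus T_b$
and in $S_\pi\setminus T_b$, respectively.
\end{lemma}

\begin{proof}
Resolving a node replaces one simply connected neighborhood by another. So we
may compute in $Y\setminus T_b$. We take base points in the contractible set
$[0,\pi]^2\times\{\infty\}$.

Let $P=\pp\setminus Q$. The map $q(z)=z^2$ induces a surjection
\[
q_*:\pi_1(P)\to\pi_1(q(P))=\langle x_1,\dots,x_m\mid x_1\cdots x_m=1\rangle,
\qquad q_*(a_i)=q_*(a_{m+i})=x_i .
\]
The slice $\{s=0\}$ of $Y\setminus T_b$ is $P'=(S^1\times P)/\iota$. Using
$0\leq\theta\leq\pi$ as a fundamental domain, we see that $P'$ is the double
mapping cylinder of two copies of $q:P\to q(P)$. As $q_*$ is onto, van Kampen's
theorem gives $\pi_1(P')=\pi_1(q(P))$. The quotient map $S^1\times P\to P'$
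induces $q_*$ on the second factor. It kills the first factor, because it folds
$S^1\times\{\infty\}$ onto an interval. The same holds for the slice
$\{s=\pi\}$, where we call the generators $y_i$.

Now use $0\leq s\leq\pi$ as a fundamental domain. The space $Y\setminus T_b$ is
the double mapping cylinder of the two quotient maps $S^1\times P\to P'$, with
the two copies of $P$ identified by transport along $b$. A second application of
van Kampen's theorem gives (\ref{eq:group}).
\end{proof}

\begin{corollary}\label{cor:index}
If\/ $T_b$ is connected, then $H_1(G_b)=\zz/m$ is generated by a meridian, and
$\Sigma(T_b)$ has index at most two in $\Lambda$.
\end{corollary}

\begin{proof}
All meridians are conjugate, so the first claim follows from (\ref{eq:group}).
The Hurwitz action preserves the product of a tuple. Hence one of the $2m$
relations in $b\cdot(\bx,\bx)=(\by,\by)$ follows from the other relations. This
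leaves $2m$ generators and $2m+1$ relations. Since $H_1(G_b)$ is finite, the
presentation complex has $H_2\cong\zz$, and so $H_2(G_b)$ is cyclic. By
(\ref{eq:hopf}), $\Lambda/\Sigma(T_b)$ is cyclic. By Lemma~\ref{lem:torus} it is
also a quotient of the group (\ref{eq:lattice}).
\end{proof}


\section{Lifting Invariants of Certain Braids}
\label{sec:lifting}

Let $1\to C\to\widetilde H\to H\to 1$ be a central extension of finite groups in
which $C$ is a $2$-group. An element $g\in H$ of order three has a unique lift
$\hat g\in\widetilde H$ of order three. By uniqueness, $g\mapsto\hat g$ commutes
with conjugation.

\begin{definition}
A tuple $\bg=(g_1,\dots,g_m)$ in $H$ is \emph{admissible} if its entries have
order three and $g_1\cdots g_m=1$. Its \emph{lifting invariant}
\cite{fried,serre} is
\[
\ell(\bg):=\hat g_1\cdots\hat g_m\in C .
\]
\end{definition}

The lifting invariant is unchanged by braids and by simultaneous conjugation. So
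$b\cdot(\bg,\bg)=(\bh,\bh)$ implies $\ell(\bg)^2=\ell(\bh)^2$. The point of this
section is that it does not imply $\ell(\bg)=\ell(\bh)$.

\begin{theorem}\label{theorem:braid}
For every $m\geq 3$ there are an extension as above, admissible $m$-tuples $\bg$
and\/ $\bh$, and a braid $b\in B_{2m}$ such that
\[
b\cdot(\bg,\bg)=(\bh,\bh),\qquad \ell(\bg)\neq\ell(\bh),
\]
and $T_b$ is connected.
\end{theorem}

We begin with two moves of a kind that is standard in the theory of Hurwitz
spaces.

\begin{lemma}\label{lem:block}
Suppose that a tuple contains a block\/ $\bu$ of consecutive entries with
product\/ $1$. Let $w$ lie either in the subgroup generated by the entries
outside $\bu$, or in the subgroup generated by the entries of\/ $\bu$. Then some
braid replaces $\bu$ by $w\bu w^{-1}$ and fixes all other entries. In the first
case the braid can be chosen pure.
\end{lemma}

\begin{proof}
By (\ref{eq:hurwitz}), an adjacent entry $g$ can be carried across the block in
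two ways:
\[
(g,\bu)\mapsto(\bu,g),\qquad (g,\bu)\mapsto(g\bu g^{-1},g).
\]
The first move lets us slide the block to any position. The second, followed by
the inverse of the first, is a pure braid that conjugates the block by $g$. This
proves the first case.

Now write $\bu=(u_1,\dots,u_k)$. Carrying $u_1$ to the end of the block in the
same two ways gives
\[
(u_2,\dots,u_k,u_1)\qquad\text{and}\qquad
(u_1u_2u_1^{-1},\dots,u_1u_ku_1^{-1},u_1).
\]
So braids realize cyclic shifts and conjugation by $u_1$, and hence conjugation
by each $u_j$. Since the Hurwitz action commutes with simultaneous conjugation,
the elements whose conjugation is realized form a subgroup.
\end{proof}

\begin{lemma}\label{lem:perm}
Let\/ $\bg$ be admissible, and suppose that its entries are conjugate in the
group that they generate. Then the stabilizer of\/ $(\bg,\bg)$ in $B_{2m}$ maps
onto the symmetric group on $2m$ letters.
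\end{lemma}

\begin{proof}
Given $i,j\leq m$, choose $w$ in this group with $wg_jw^{-1}=g_i$. By
Lemma~\ref{lem:block}, a pure braid takes $(\bg,\bg)$ to $(\bg,w\bg w^{-1})$. The
entries in positions $i$ and $m+j$ are now equal. By (\ref{eq:hurwitz}), a
further braid makes them adjacent without changing either. The generator that
exchanges them fixes the resulting tuple. So a conjugate of this generator fixes
$(\bg,\bg)$ and induces the transposition $(i,m+j)$. These transpositions
generate the symmetric group.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:braid}]
In both cases below, $\bg$ satisfies the hypothesis of Lemma~\ref{lem:perm}. We
can therefore give $b$ any permutation we like, and need not check that $T_b$ is
connected.

\smallskip\noindent\emph{The case $m\geq 4$.}
Take $H=PSL_2(\ff_7)\cong GL_3(\ff_2)$ and $\widetilde H=SL_2(\ff_7)$. The
elements of order three in $H$ form one conjugacy class. An involution $t\in H$
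lies in two Klein four-groups $K_1$ and $K_2$, and these lie in distinct
subgroups $H_1$ and $H_2$ isomorphic to $A_4$. Every maximal subgroup of $H$
either has odd order or is isomorphic to $S_4$, so it contains at most one copy
of $A_4$. Hence $H_1$ and $H_2$ generate $H$.

Choose elements $g_1,g_2\in H_1$ and $g_3,g_4\in H_2$ of order three with
$g_1g_2=g_3g_4=t$. They generate $H_1$ and $H_2$, respectively. Put
$\bu=(g_1,g_2)$. Starting from $(g_3,g_4)$, repeatedly replace an entry $c$ by
the pair $(c^{-1},c^{-1})$ until the tuple has length $m-2$, and call the result
$\bv$. Its product is still $t$. Fix $w\in K_1\setminus\{1,t\}$, and set
\[
\bg=(\bu,\bv),\qquad \bh=(w\bu w^{-1},\bv).
\]
Both tuples are admissible, because $w$ commutes with $t$, and $\bg$ generates
$H$. The only involution of $SL_2(\ff_7)$ is $-1$, so the preimage of $K_1$ is a
quaternion group. Thus a lift of $w$ anticommutes with the lift
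$\hat g_1\hat g_2$ of $t$. It follows that $\ell(\bh)=-\ell(\bg)$.

Carrying the second copy of $\bu$ to the left across $\bv$ gives
\[
(\bu,\bv,\bu,\bv)\mapsto(\bu,t\bu t^{-1},\bv,\bv).
\]
The first four entries have product $t^2=1$ and generate $H_1$. By
Lemma~\ref{lem:block} we may conjugate them by $w$. Since $w$ commutes with $t$,
undoing the first move now gives $(\bh,\bh)$.

\smallskip\noindent\emph{The case $m=3$.}
Let $\xi$ be a primitive cube root of unity and let $R=\zz[\xi]/(4)$. Write
$|a|^2=a\bar a\in\zz/4$ for $a\in R$. Note that $1-\xi$ is a unit. Define
$\lambda:R\to\zz/4$ by $\lambda(x+y\xi)=x$, so that
\[
\lambda(1)=1,\qquad\lambda(\xi)=0,\qquad\lambda(\xi^2)=-1 .
\]
Let $\widetilde R=R\times\zz/4$, with the group law
\[
(a,j)(a',j')=\big(a+a',\,j+j'+\lambda(a\,\overline{a'})\big).
\]
An element $r$ of order three acts on $\widetilde R$ by
$(a,j)\mapsto(\xi a,j)$. We take
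\[
\widetilde H=\widetilde R\rtimes\langle r\rangle,\qquad
H=R\rtimes\langle r\rangle,\qquad C=\zz/4 .
\]

For $u\in R$, let $g_u\in H$ be the rotation $x\mapsto u+\xi(x-u)$. Then
$\hat g_u=(u,0)\,r\,(u,0)^{-1}$. We record a tuple of such rotations by the
tuple of their centers. In this notation (\ref{eq:hurwitz}) reads
\begin{equation}\label{eq:centers}
\sigma_i(u,v)=(u+\xi(v-u),\,u),\qquad
\sigma_i^{-1}(u,v)=(v,\,v+\xi^2(u-v)).
\end{equation}
A triple $(u_1,u_2,u_3)$ is admissible exactly when $u_1+\xi u_2+\xi^2u_3=0$. We
claim that in this case
\begin{equation}\label{eq:norm}
\ell(u_1,u_2,u_3)=|u_2-u_1|^2 .
\end{equation}
After a translation the triple has the form $(v,\xi v,\xi^2v)$. Since
$\hat g_{\xi v}=r\hat g_vr^{-1}$, its lifting invariant is $(\hat g_vr)^3$. Put
$n=|v|^2$ and $a=(1-\xi)v$, so that $|a|^2=3n$. We have $(v,0)^{-1}=(-v,n)$, and
therefore $\hat g_vr=(v,0)(-\xi v,n)r^2=(a,2n)r^2$. Hence
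\begin{align*}
(\hat g_vr)^3&=(a,2n)(\xi^2a,2n)(\xi a,2n)\\
&=\big(0,\ 6n+|a|^2(\lambda(\xi)+\lambda(\xi^2)+\lambda(\xi))\big)=(0,3n).
\end{align*}
As $3n=|a|^2=|u_2-u_1|^2$, this proves (\ref{eq:norm}).

Using (\ref{eq:centers}) and working modulo $4$, we compute
\[
\begin{array}{rl}
 & (-\xi,\ 1,\ 0,\ 1-\xi,\ 2-\xi,\ 2)\\[2pt]
\xrightarrow{\ \sigma_3\ } & (-\xi,\ 1,\ 1+2\xi,\ 0,\ 2-\xi,\ 2)\\[2pt]
\xrightarrow{\ \sigma_2^{-1}\sigma_4^{-1}\ } & (-\xi,\ 1+2\xi,\ -1+2\xi,\ 2-\xi,\ 1+\xi,\ 2)\\[2pt]
\xrightarrow{\ \sigma_3\ } & (-\xi,\ 1+2\xi,\ 2,\ -1+2\xi,\ 1+\xi,\ 2).
\end{array}
\]
The first line is a pair $(\bg,\bg')$ of admissible triples. Their differences
$u_2-u_1$ are $1+\xi$ and $1$, both of norm $1$. The last line is a pair
$(\bh,\bh')$ of admissible triples. Their differences are $1+3\xi$ and $2-\xi$,
both of norm $7\equiv 3$. By (\ref{eq:norm}), $\ell(\bg)\neq\ell(\bh)$.

It remains to replace $\bg'$ by $\bg$ and $\bh'$ by $\bh$. An admissible triple
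is determined up to translation by $u_2-u_1$, and a half twist of its first two
entries multiplies this difference by $-\xi$. The ring $R$ has twelve units, and
those of norm $1$ are the six powers of $-\xi$. So half twists carry $\bg'$ to a
translate of $\bg$, and $\bh'$ to a translate of $\bh$. A triple whose
difference is a unit generates $H$, so Lemma~\ref{lem:block} removes the
translations. Thus $(\bg,\bg)$ and $(\bh,\bh)$ lie in the same $B_6$-orbit. The
entries of $\bg$ are conjugate in $H$ by translations, as required for
Lemma~\ref{lem:perm}.
\end{proof}


\section{Non-Isotopy: Spherical Classes and Knot Groups}
\label{sec:non-isotopy}

We first show that the braids of Theorem~\ref{theorem:braid} keep spheres out of
the complement of $T_b$. We then vary the braid, without disturbing this
property, so as to obtain infinitely many groups.

\begin{theorem}\label{theorem:spheres}
If\/ $b$ is as in Theorem~\ref{theorem:braid}, then
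$[S_0]-[S_\pi]\notin\Sigma(T_b)$. Moreover, $\Sigma(T_b)/\zz[F]$ is a sublattice
of index two and type $D_8$ in $E_8$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:group}, the assignment $\bx\mapsto\bg$, $\by\mapsto\bh$
defines a homomorphism $\rho:G_b\to H$. Pulling back the class of the extension
gives a class in $H^2(X\setminus T_b;C)$, and hence a homomorphism
\[
\kappa:H_2(X\setminus T_b)\to C .
\]
Its value on a map from a closed oriented surface is the obstruction to lifting
the restriction of $\rho$ to $\widetilde H$. In particular $\kappa$ vanishes on
spheres.

It also vanishes on rim tori. The group of a rim torus is generated by a
meridian $\mu$ and a loop $\gamma$ that commutes with $\mu$. Conjugation by a
lift of $\rho(\gamma)$ fixes the unique lift of $\rho(\mu)$ of order three, so
the two lifts commute. Therefore $\kappa$ descends to a homomorphism
$\Lambda\to C$ which vanishes on $\Sigma(T_b)$.

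Remove small disks from $S_0$ and from $-S_\pi$ around their intersections with
$T_b$. Since $T_b$ is connected, we can join the $m$ holes of the first surface
to the $m$ holes of the second by tubes that follow arcs in $T_b$. This gives a
map of a closed oriented surface $S$ into $X\setminus T_b$, in the class
$[S_0]-[S_\pi]$. On each tube, lift $\rho$ by sending the meridian to its lift
of order three. The obstructions to extending these lifts over the two planar
pieces are $\ell(\bg)$ and $\ell(\bh)^{-1}$, the inverse coming from the
reversed orientation. Thus, up to an overall sign convention,
\[
\kappa([S])=\ell(\bg)\,\ell(\bh)^{-1}\neq 1 .
\]
This proves the first claim. By Corollary~\ref{cor:index}, the index is exactly
two.

The sublattices of index two in $E_8$ correspond to the $255$ nonzero elements
of $E_8/2E_8$. They form two orbits under the Weyl group: $120$ of type
$E_7\oplus A_1$, and $135$ of type $D_8$. Ours contains $D_4\oplus D_4$ by
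Lemma~\ref{lem:torus}. Both of these irreducible root systems would have to lie
in the summand $E_7$ of $E_7\oplus A_1$, which has rank seven. So the type is
$D_8$.
\end{proof}

To distinguish the groups $G_b$ we use affine representations. Let $k$ be a
field containing a primitive $m$-th root of unity $\zeta$, and consider the maps
$x\mapsto u+\zeta(x-u)$ of $k$. On tuples of centers, the Hurwitz action is the
Burau representation
\[
\sigma_i(u,v)=(u+\zeta(v-u),\,u).
\]
It preserves the functional $\sum_{i=1}^{2m}\zeta^{i-1}u_i$ and fixes the
constant tuples. Put
\begin{align*}
W&=\Big\{\bu\in k^{2m}:\ \textstyle\sum_{i=1}^{2m}\zeta^{i-1}u_i=0\Big\}\Big/\text{constants},\\
V&=\Big\{(\bu,\bu):\ \bu\in k^m,\ \textstyle\sum_{i=1}^{m}\zeta^{i-1}u_i=0\Big\}\Big/\text{constants}\ \subset\ W .
\end{align*}
Then $\dim W=2m-2$ and $\dim V=m-2\geq 1$.

The composite of the maps with centers $u_1,\dots,u_m$ is the translation by
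\[
f(\bu):=(1-\zeta)\sum_{i=1}^m\zeta^{i-1}u_i .
\]
So Lemma~\ref{lem:group} gives the following criterion when $T_b$ is connected.
\begin{equation}\label{eq:criterion}
\parbox{0.8\textwidth}{There is a homomorphism $G_b\to\operatorname{Aff}(k)$
with non-abelian image, sending a meridian to a map with linear part $\zeta$, if
and only if $V\cap bV\neq 0$.}
\end{equation}

Let $\tau\in B_{2m}$ be the full twist of the first $m$ strands, and let $N_d$
be the normal closure of $\tau^d$. It consists of pure braids. The next lemma
follows a pattern familiar from big monodromy theorems. We use McLaughlin's
theorem \cite{mclaughlin}: if $k\neq\ff_2$ and $\dim W\geq 2$, then an
irreducible subgroup of $SL(W)$ generated by full groups of transvections
$\{1+c\,(e\otimes f):c\in k\}$ is $SL(W)$ or a symplectic group $Sp(W)$.

\begin{lemma}\label{lem:transitive}
Let $d\geq 1$.
\begin{enumerate}
\item Let $k=\ff_p$ with $p\equiv 1\pmod m$. If $p$ divides $d$, then $N_d$ acts
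trivially on $W$. Otherwise it acts transitively on $W\setminus\{0\}$.
\item If\/ $k=\cc$, then for every $b\in B_{2m}$ there is $\gamma\in N_d$ with
$V\cap\gamma bV=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The braid $\tau$ conjugates the first $m$ entries by their product. Thus
\[
\tau^d(\bu)=\bu+d\,f(\bu)\,e,\qquad e=(1,\dots,1,0,\dots,0),
\]
where $e$ has $m$ entries of each kind. Both $e$ and $f$ are nonzero on $W$, and
$f(e)=0$. So $\tau^d$ is trivial if $d=0$ in $k$, and is a transvection
otherwise. From now on assume that $d\neq0$ in $k$.

The group $B_{2m}$ acts irreducibly on $W$. Indeed, if $\delta_i$ denotes the
standard basis of $k^{2m}$, then
\[
(\sigma_i-1)\bu=(u_{i+1}-u_i)\,r_i,\qquad r_i=\zeta\delta_i-\delta_{i+1}.
\]
A nonzero invariant subspace contains a non-constant tuple, and so contains some
$r_i$. It then contains $r_{i\pm1}$, and the $r_i$ span $W$.

By Clifford's theorem, $W$ is a direct sum of irreducible $N_d$-modules, and
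$B_{2m}$ permutes the isotypic components. The operator $\tau^d-1$ has rank one,
so it is nonzero on exactly one summand $U$. Hence $U$ is a whole isotypic
component. Also $\dim U\geq 2$, because $\tau^d-1$ is nilpotent. Since
$\sigma_i-1$ has rank at most one, $\sigma_iU\cap U\neq 0$, and therefore
$\sigma_iU=U$ for all $i$. We conclude that $U=W$, so $N_d$ acts irreducibly.

Over $\ff_p$, each transvection generates a full group of transvections. By
McLaughlin's theorem the image of $N_d$ is $SL(W)$ or $Sp(W)$, and (1) follows.

Over $\cc$, the Zariski closure of the image of $N_d$ contains the full group of
transvections through each conjugate of $\tau^d$. So it contains $SL(W)$ or
$Sp(W)$, which is connected and transitive on $\mathbb{P}(W)$. We have
\[
2\dim\mathbb{P}(V)=2m-6<2m-3=\dim\mathbb{P}(W).
\]
By Kleiman's transversality theorem \cite{kleiman}, a general translate of
$\mathbb{P}(bV)$ misses $\mathbb{P}(V)$. The condition $V\cap\gamma bV=0$ is
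Zariski open in $\gamma$, so some element of $N_d$ satisfies it.
\end{proof}

\begin{theorem}\label{theorem:infinite}
The braids $b$ that satisfy the conclusion of Theorem~\ref{theorem:braid} give
infinitely many isomorphism classes of groups $G_b$.
\end{theorem}

\begin{proof}
Call a prime $p\equiv1\pmod m$ \emph{special} for a group $G$ if there is a
homomorphism $G\to\operatorname{Aff}(\ff_p)$ with non-abelian image whose linear
parts form the group of $m$-th roots of unity. The set of special primes is an
isomorphism invariant. Suppose that $T_b$ is connected. By
Corollary~\ref{cor:index} and (\ref{eq:criterion}), $p$ is special for $G_b$ if
and only if $V\cap bV\neq0$ over $\ff_p$ for some choice of $\zeta$.

The space $V\cap bV$ is the solution space, modulo constants, of a linear system
with coefficients in $\zz[\zeta]$. The rank of this system is unchanged by
reduction modulo all but finitely many primes. Hence if $V\cap bV=0$ over $\cc$,
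then $G_b$ has only finitely many special primes.

Fix $H$, $\bg$, $\bh$ and a braid $b_0$ as in Theorem~\ref{theorem:braid}.
Choose $d\geq1$ so that $\tau^d$ acts trivially on the finite set $H^{2m}$. Then
$N_d$ acts trivially on this set and consists of pure braids. So every braid in
$N_db_0$ satisfies the conclusion of Theorem~\ref{theorem:braid}.

Let $p\equiv1\pmod m$ be a prime that does not divide $d$. By
Lemma~\ref{lem:transitive}(1), some $b_1\in N_db_0$ fixes a nonzero vector of
$V$ over $\ff_p$. By Lemma~\ref{lem:transitive}(2), there is
$\gamma\in N_{dp}\subset N_d$ such that $b=\gamma b_1$ satisfies $V\cap bV=0$
over $\cc$. As $\gamma$ acts trivially over $\ff_p$, the prime $p$ is special
for $G_b$.

Thus the set of special primes of $G_b$ is finite and contains $p$. By
Dirichlet's theorem there are infinitely many choices of $p$, so infinitely many
different sets occur.
\end{proof}

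\begin{proof}[Proof of Theorem~\ref{theorem:main}]
For $\omega=\omega_0$, parts (1) and (2) follow from Lemma~\ref{lem:torus} and
Theorems~\ref{theorem:spheres} and~\ref{theorem:infinite}. Part (3) follows from
part (2) and Lemma~\ref{lem:local}.

To pass to an arbitrary form, we use three known facts about the rational
surface $X$.
\begin{enumerate}
\item[(a)] Every symplectic form has canonical class $K$ after a diffeomorphism.
The classes of the forms with canonical class $K$ make up a convex cone
\cite{ll}.
\item[(b)] Suppose that a surface $T$ is symplectic for a form with canonical
class $K$. Then every class in this cone that is positive on $T$ contains a form
with canonical class $K$ for which $T$ is symplectic \cite{dl}.
\item[(c)] Cohomologous symplectic forms are related by a diffeomorphism
\cite{mcduff,ll}; see also \cite{salamon}.
\end{enumerate}
By (a), we may assume that $\omega$ has canonical class $K$. A class of positive
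square cannot be orthogonal to the nonzero isotropic class $[F]$, because
$b_2^+=1$. By convexity, $[\omega]$ is therefore positive on $[F]$, as
$[\omega_0]$ is. By (b) and (c), each of our tori is carried to an
$\omega$-symplectic torus by a diffeomorphism that preserves $K$. Properties
(1)--(3) are unaffected.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $\omega$ be a small blow-up of the monotone form on $\cpk\#8\cpkk$, with
exceptional class $E$. The orthogonal complement of $[F]$ and $E$ is a copy of
$E_8$ on which $[\omega]$ vanishes, and $\Lambda=\zz[F]\oplus E_8$. Each of its
$240$ roots is represented by a Lagrangian sphere \cite{lw}.

The Dehn twists in these spheres fix $[F]$ and generate the action of the Weyl
group of $E_8$ on homology. So all $135$ sublattices of type $D_8$ occur as
$\Sigma(\phi(T_i))/\zz[F]$ for symplectomorphisms $\phi$. A homeomorphism
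isotopic to the identity acts trivially on homology, and therefore preserves
$\Sigma$. This proves (1).

The lattice $D_8$ has $112$ roots. For (2), let $L$ be a Lagrangian sphere that
represents one of the remaining $128$.
\end{proof}


\section{Generalization to Other Symplectic 4-Manifolds}
\label{sec:generalization}

All of the tori $T_b$ lie in the neighborhood $N$ of one singular fiber. They
therefore survive in symplectic sums \cite{gompf} performed outside $N$. Taking
$Z=E(n-1)$ below gives the elliptic surfaces $E(n)$ for $n\geq 2$.

\begin{theorem}\label{theorem:generalization}
Let $Z$ be a closed symplectic $4$-manifold, and let $F_Z\subset Z$ be a
symplectic torus of square zero with simply connected complement. Let $M$ be a
symplectic sum of\/ $Z$ and $(X,\omega_0)$ along $F_Z$ and $F$, with the forms
scaled so that these tori have the same area. For every $m\geq3$, the class
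$m[F]\in H_2(M)$ contains infinitely many symplectic tori whose complements have
pairwise non-isomorphic fundamental groups. No homeomorphism of $M$ carries any
of them to a fiber-local torus.
\end{theorem}

\begin{proof}
Perform the sum along a fiber $F$ in $U=\{|z|>3\}\subset X$. The set $U$ is
disjoint from every $T_b$. It is simply connected, since it retracts to a tree
of spheres. The tori $T_b$ remain symplectic in $M$, and they represent $m[F]$
because this already holds in $H_2(N)$.

Gluing in the simply connected piece $Z\setminus\nu F_Z$ kills the meridian of
$F$ and the group $\pi_1(F)$. Killing the meridian recovers $G_b$, and
$\pi_1(F)$ is already trivial in $G_b$ because $F\subset U$. So
$\pi_1(M\setminus T_b)=G_b$, and Theorem~\ref{theorem:infinite} provides
infinitely many groups.

As in the proof of Theorem~\ref{theorem:spheres}, the representation $\rho$
defines a homomorphism $[T_b]^\perp\to C$, where now
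$[T_b]^\perp\subset H_2(M)$, and this homomorphism vanishes on $\Sigma(T_b)$.
The surface $S$ constructed there meets $F$ in two points of opposite sign.
Remove them with one more tube along $F$. The resulting surface lies in
$X\setminus(T_b\cup\nu F)\subset M\setminus T_b$ and is homologous to $S$ in
$X\setminus T_b$. So the homomorphism takes the value $\kappa([S])\neq1$ on it.
Hence $\Sigma(T_b)\neq[T_b]^\perp$, and Lemma~\ref{lem:local} finishes the
proof.
\end{proof}


\end{document}
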